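# When does the quantile spectral density determine a nonlinear time series?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantile spectral density records only the bivariate distributions of a time series, so it is usually expected to determine a Markov model only when the order is one. We show that it determines large nonparametric classes of Markov models of every order $p$. For almost every linear part, it determines every nonlinear autoregression which is linear outside a bounded set. It also determines the whole coefficient distribution of a generic random coefficient autoregression with bounded, contracting coefficients. At almost every Gaussian AR($p$) model, a test based on it has power against every contiguous Markov alternative of order $p$, and this is never true for order $p+1$. Some restriction on the competing models is unavoidable: every Markov chain with a continuous transition density has the same quantile spectral density as a deterministic recursion of order two.

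## 1 Introduction

Goodness of fit tests based on autocovariances cannot separate nonlinear models which share their second order structure. A standard remedy is to use the joint distribution of $(X_0,X_r)$ at every lag $r$. Hong (1999, 2000) built spectral densities from these distributions, and related quantities were studied by Li (2008) and Hagemann (2011). Lee and Subba Rao (2011) called the version based on indicator functions the quantile spectral density, and used it to construct a goodness of fit test which needs no residuals. The theory for its rank based counterpart was developed by Dette et al. (2015), Kley et al. (2016) and Goto et al. (2022), and applied to model assessment by Birr et al. (2019).

These methods detect a false model only if it has the wrong bivariate distributions. The underlying question is therefore whether the bivariate distributions identify the model. They clearly do for first order Markov chains, and Lee and Subba Rao single out the Markov case as the only one in which the whole joint distribution is captured.

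For higher orders, the results we know of are negative. Rosenblatt and Slepian (1962) constructed higher order chains which are pairwise independent; see also Janvresse and de la Rue (2008) and Riechers and Crutchfield (2021). In practice one either works with the full transition distribution, as in Neumann and Paparoditis (2008), or deals with identification model by model. For example, Goto and Bernard (2026) assume it in their general estimation theory and verify it for several first order parametric models. We know of no nonparametric identification result in which the lags of a higher order model interact in an arbitrary way.

In this paper we prove such results for every order, and show where they stop. In Section 2 we explain why long lags carry higher order information and introduce a non-resonance condition, which holds for almost all autoregressive coefficients. Section 3 contains three identification theorems. The first two are global, and concern nonlinear autoregressions and random coefficient autoregressions. The third is local, and covers all Markov alternatives to a Gaussian autoregression. In Section 4 we give the consequences for testing. In Section 5 we show that identification among all chains of order two or more fails for every model with a continuous transition density. The proofs are in the Appendix.

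## 2 The quantile spectral density and the non-resonance condition

### 2.1 Motivation

Let $\{X_t\}$ be a strictly stationary real time series and put $S_t=(X_t,\ldots,X_{t-p+1})'$. If the series is Markov of order $p$, its law is specified by that of $(X_0,\ldots,X_p)$. The first $p$ lags give only the two-dimensional margins of this law, and later lags may add nothing. For instance, if $X_0,X_1$ are independent and uniform on $[0,1)$, then $X_{t+1}=X_t+X_{t-1}\pmod 1$ defines a deterministic series which is pairwise independent.

Now consider a linear autoregression. Here $X_{t+j}$ is the forecast $w_j'S_t$ plus independent noise. After deconvolution, the law of $(X_0,X_{t+j})$ gives the joint law of $X_0$ and a projection of $S_t$. Each horizon $j$ supplies a new direction $w_j$, as in tomography. We will show that these directions are almost always rich enough, and that the information survives nonlinearity.

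### 2.2 The quantile spectral density function

The quantile covariances and the quantile spectral density are
$$C_r(x,y)=\operatorname{cov}\{I(X_0\le x),I(X_r\le y)\},\qquad G(x,y;\omega)=\frac1{2\pi}\sum_rC_r(x,y)e^{ir\omega}.$$
We say that two series have the same $G$ if all their quantile covariances agree. This makes sense without any summability condition.

**Lemma 2.1** *Suppose the support of $X_0$ has at least three points. Then $G$ determines the law of $(X_0,X_r)$ for every $r$.*

### 2.3 The non-resonance condition

Let $\phi\in\mathbb R^p$, and let $\lambda_1,\ldots,\lambda_p$ be the roots of $z^p-\phi_1z^{p-1}-\cdots-\phi_p$. Throughout, all autoregressive roots satisfy $|\lambda_i|<1$. Let $\Phi$ be the companion matrix and $e=(1,0,\ldots,0)'$. Put $w_j=(\Phi')^je$ and $\psi_j=e'w_j$, so that the $\psi_j$ are the moving average coefficients. When the roots are distinct,
$$\psi_j=\sum_id_i\lambda_i^j,\qquad d_i=\frac{\lambda_i^{p-1}}{\prod_{l\ne i}(\lambda_i-\lambda_l)},\qquad\sum_id_i=1.$$
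For $\alpha\in\{0,1,\ldots\}^p$ we use the usual multi-index notation $\lambda^\alpha$, $d^\alpha$, $|\alpha|$ and $\binom k\alpha$.

**Definition 2.1** *The vector $\phi$ is non-resonant if*

*(a) the numbers $\lambda^\alpha$ are all different;*

*(b) $\psi_j\ne0$ for all $j\ge0$;*

*(c) $\sum_{|\alpha|=k}\binom k\alpha d^\alpha/(\lambda^\beta-\lambda^\alpha)\ne0$ whenever $k\ge1$ and $|\beta|\ne k$.*

Condition (a) implies that the roots are distinct and non-zero.

**Lemma 2.2** *If $\phi_1,\ldots,\phi_p$ are algebraically independent over $\mathbb Q$, then $\phi$ is non-resonant. In particular, Lebesgue almost every $\phi$ is non-resonant.*

## 3 Identification properties

### 3.1 Nonlinear autoregressions

We use the following assumption on the innovation density $f$.

**Assumption 3.1** *The characteristic function $\hat f$ has no real zeros, and $\int\log|\hat f(\xi)|\,(1+\xi^2)^{-1}d\xi=-\infty$.*

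This holds for the Gaussian, logistic and Student densities, and for stable densities of index at least one. No moments are required. We consider two classes of stationary series.

- $\mathcal A(\phi,f)$ consists of the series $X_t=m(S_{t-1})+\varepsilon_t$, where $\varepsilon_t$ has density $f$ and is independent of the past, and $m(s)-\phi's$ is measurable, bounded and zero outside a bounded set.
- $\mathcal K(\phi,f)$ consists of the Markov chains of order $p$ whose transition kernel satisfies, for some $R$, $K(s,B)=\int_Bf(y-\phi's)dy$ whenever $|s|>R$ or $B\cap[-R,R]=\emptyset$.

The bounded set is unknown and may be arbitrarily large. Inside it, the first class allows any bounded regression function of $p$ variables. The second allows any change to the transition law there, including conditional heteroscedasticity and singular components.

**Theorem 3.1** *Suppose $\phi$ is non-resonant and Assumption 3.1 holds.*

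*(i) Two series in $\mathcal A(\phi,f)$ with the same quantile spectral density have the same law. The same is true in $\mathcal K(\phi,f)$.*

*(ii) Suppose $f$ is a centred Gaussian density. Then (i) remains true when the second series is allowed its own order $p^*$, its own linear part $\phi^*$ with $\phi^*_{p^*}\neq0$, and its own centred Gaussian density $f^*$.*

No smallness, smoothness or genericity is required of the nonlinear part. Only conditions (a) and (b) of Definition 2.1 are used.

### 3.2 Random coefficient autoregressions

Our second class is not required to be linear in the tails. Let
$$X_t=A_t'S_{t-1}+B_t,$$
where the vectors $(A_t,B_t)$ are independent with common law $\Lambda$ on $\mathbb R^{p+1}$ (Nicholls and Quinn, 1982). Each observation involves $p+1$ random inputs, so in general there are no residuals to estimate. Let $\mathcal P$ be the set of all laws with compact support in $\Omega=\{(a,b):\sum_i|a_i|<1\}$. Each $\Lambda\in\mathcal P$ gives a unique stationary solution, which is bounded.

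**Theorem 3.2** *There are non-zero polynomials $\Pi_1,\Pi_2,\ldots$, where the variables of $\Pi_k$ are the moments of $\Lambda$ of order at most $2k$, with the following property. If $\Lambda\in\mathcal P$ and $\Pi_k(\Lambda)\ne0$ for all $k$, then no other member of $\mathcal P$ has the same quantile spectral density as $\Lambda$.*

*For every compact $D\subset\Omega$ with non-empty interior, these $\Lambda$ form a dense $G_\delta$ subset of the laws on $D$, in the weak topology.*

The polynomials are explicit determinants, given in the proof. Nothing generic is assumed about the competing law.

### 3.3 Behaviour under local alternatives

For local alternatives we need no structural restriction. Let the null model be a centred Gaussian AR($p$) series with marginal distribution $F$. For $\bar p\ge p$, a *score of order $\bar p$* is a square integrable variable $h_t=h(X_t,\ldots,X_{t-\bar p})$ with $\mathbb E(h_t\mid X_{t-1},X_{t-2},\ldots)=0$. Every family of transition densities of order $\bar p$ which is differentiable in quadratic mean at the null has such a score.

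For a square integrable function $U$ of finitely many observations, put
$$D_h(U)=\sum_{t\in\mathbb Z}\mathbb E(Uh_t).$$
The maximal correlation between the past and the distant future of a Gaussian autoregression decays geometrically (Kolmogorov and Rozanov, 1960). Hence this series converges, and $D_h$ is continuous on $L^2(X_0,X_r)$ for each $r$. The first order change in the quantile covariance is
$$\dot C_r(x,y)=D_h\big[\{I(X_0\le x)-F(x)\}\{I(X_r\le y)-F(y)\}\big].$$
We call $h$ *invisible* if $\dot C_r\equiv0$ for all $r$.

**Theorem 3.3**

*(i) If $\phi$ is non-resonant, the only invisible score of order $p$ is zero.*

*(ii) For every $\phi$, the invisible scores of order $p+1$ form an infinite dimensional space.*

*(iii) Suppose the roots are distinct and $\lambda^\alpha=\lambda^\beta$ for some $\alpha\ne\beta$ with $|\alpha|=|\beta|$. Then the invisible scores of order $p$ form an infinite dimensional space.*

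Thus the quantile spectral density sees exactly as far back as the memory of the null model. Part (iii) shows that an arithmetic condition on the roots cannot be avoided. It applies, for example, when the roots are distinct and a non-real root has an argument which is a rational multiple of $\pi$.

**Remark 3.1** Consider a parametric family of order $p$, indexed by a connected open set, whose quantile covariances are analytic in the parameter. Suppose it contains a non-resonant Gaussian AR($p$) model, at which their derivatives are the $\dot C_r$ of linearly independent scores. By part (i), finitely many quantile covariances have a Jacobian of full rank at that point. By analyticity, the rank is full outside a closed null set. So almost every member of the family is locally identified by $G$.

## 4 Testing for goodness of fit

Let $\widehat C_r$ be the sample quantile covariances from $X_1,\ldots,X_T$, with divisor $T$, and let $C_{0,r}$ be their values under the null. Consider
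$$\mathcal Q_T=\sum_{|r|<T}\varrho_r\iint\{\widehat C_r(x,y)-C_{0,r}(x,y)\}^2\,dW(x)\,dW(y),$$
where $\varrho_r\ge 0$ and the distribution $W$ has a positive density. Up to a constant, the statistic of Lee and Subba Rao (2011) has this form, with $\varrho_r$ the square of a lag window and $W$ the null marginal.

**Corollary 4.1**

*(i) Let the null model and the true model be as in Theorem 3.1 or Theorem 3.2, with different laws, and let the true series be ergodic. Suppose each weight $\varrho_r$ has a positive limit as $T\to\infty$. Then $\liminf\mathcal Q_T>0$ almost surely, so any test whose critical values tend to zero is consistent.*

*(ii) Let the null be a Gaussian AR($p$) model, and let the weights be fixed, positive and summable. Consider the test of asymptotic level $\alpha\in(0,1)$ which rejects for large $T\mathcal Q_T$, and alternatives with log likelihood ratio*
$$T^{-1/2}\sum_{t\le T}h_t-\tfrac12\mathbb Eh_0^2+o_p(1).$$
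*The asymptotic power equals $\alpha$ if the score $h$ is invisible, and exceeds $\alpha$ otherwise. In particular, if $\phi$ is non-resonant it exceeds $\alpha$ for every non-zero score of order $p$.*

## 5 A deterministic series with the same quantile spectral density

Theorem 3.3 might suggest that a non-resonant Gaussian AR($p$) model is determined among all Markov chains of order $p$. For $p\ge2$ this is false, and the example of Section 2.1 turns out to have an analogue for every regular model.

**Theorem 5.1** *Let $\{X_t\}$ be a stationary Markov chain of any finite order, whose transition density $K(s,y)$ is continuous at Lebesgue almost every $(s,y)$. For every $\epsilon>0$ there are a stationary series $\{\tilde X_t\}$, on an extension of the probability space, and a Borel function $H$ such that*

*(i) $(\tilde X_0,\tilde X_r)$ has the same law as $(X_0,X_r)$ for every $r$;*

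*(ii) $\tilde X_{t+1}=H(\tilde X_t,\tilde X_{t-1})$ almost surely;*

*(iii) $|\tilde X_t-X_t|\le\epsilon$ almost surely.*

*If $\{X_t\}$ is ergodic, or mixing in the ergodic theoretic sense, then so is $\{\tilde X_t\}$.*

This covers linear, threshold and ARCH models with Gaussian or Student innovations. None of them can be distinguished from a deterministic system by its quantile spectral density.

**Remark 5.1** Theorems 3.1 and 3.2 are uniqueness statements. Their proofs use unboundedly many lags and give no rate of estimation. Threshold and Gaussian ARCH models are outside both global theorems, and enter the positive results only as local alternatives. The function $H$ is constructed only as a Borel function. We do not know whether smoothness alone can replace linearity outside a bounded set in Theorem 3.1.

## A Proofs

An asterisk marks quantities belonging to a second series.

### A.1 Preliminary results

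**PROOF of Lemma 2.1** It suffices to recover the marginal distribution $F$. Suppose
$$F(x)\{1-F(y)\}=F^*(x)\{1-F^*(y)\}\quad\text{for all }x\le y.$$
Taking $x=y$ shows that $F^*$ equals $F$ or $1-F$ at each point. Choose $x<y$ with $0<F(x)<F(y)<1$. If $F^*(x)\ne F(x)$, then $F^*(x)=1-F(x)$ and $F(x)\neq1/2$. The choice $F^*(y)=F(y)$ then forces $F(x)=1/2$, and the choice $F^*(y)=1-F(y)$ forces $F(x)=F(y)$. Hence $F^*(x)=F(x)\in(0,1)$. Pairing this $x$ with every other point gives $F^*=F$. $\Box$

**PROOF of Lemma 2.2** The roots are also algebraically independent. Each condition states that a rational function with rational coefficients does not vanish at $\lambda$, so it suffices to check that this function is not identically zero. This is clear for (a), and for (b) because $\psi_j=\sum_{|\alpha|=j}\lambda^\alpha$.

For (c), replace $\lambda$ by $t\lambda$, which leaves $d$ unchanged, and multiply the sum by $t^{|\beta|}$. Let $t\to0$ if $|\beta|<k$, and $t\to\infty$ if $|\beta|>k$. The limit is $\lambda^{-\beta}(\sum_id_i)^k=\lambda^{-\beta}\ne0$. $\Box$

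Under (a), the autocovariance of the linear model with innovation variance $\sigma^2$ is
$$\gamma(r)=\sum_ig_i\lambda_i^r\quad(r\ge1-p),\qquad g_i=\frac{\sigma^2d_i}{\prod_l(1-\lambda_i\lambda_l)}\ne0.\tag{1}$$
The next lemma supplies the condition on directions which appears in the sharp Cramér–Wold theorem; see Cuesta-Albertos et al. (2007).

**Lemma A.1** *Under (a), no non-zero homogeneous polynomial vanishes at all the vectors $w_r$, $r\ge0$. The same holds for the vectors $(\gamma(r),\ldots,\gamma(r-p+1))'$, $r\ge0$.*

PROOF. The eigenvectors of $\Phi$ are $(\lambda_i^{p-1},\ldots,1)'$, and none is orthogonal to $e$. By this fact and (1), each sequence has the form $\sum_i\lambda_i^rv_i$ for a basis $v_1,\ldots,v_p$ of $\mathbb C^p$. In this basis, the polynomial takes the value $\sum_\alpha c_\alpha(\lambda^\alpha)^r$ at the $r$th vector. Distinct geometric sequences are linearly independent, so every $c_\alpha$ is zero. $\Box$

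The following notation is used for both Theorem 3.2 and Theorem 3.3. Consider a random coefficient autoregression whose coefficients have all moments; the Gaussian AR($p$) model is an example. Let $P$ be the transition operator of $S_t$. Let $V_k$ be the space of polynomials of degree at most $k$ in $s\in\mathbb R^p$, and put $N_k=\dim V_k$ and $x=s_1$. Then
$$P\{x^jg(s_2,\ldots,s_p)\}=m_j(s)\,g(s_1,\ldots,s_{p-1}),\qquad m_j(s)=\mathbb E(A_t's+B_t)^j,\tag{2}$$
so $P$ maps $V_k$ into itself.

Fix $k\ge1$, and let $\kappa(g)$ be the coefficient of $x^k$ in $g\in V_k$. Let $\chi(z)=\sum_i\chi_iz^i$ be the characteristic polynomial of $P$ on $V_k/V_{k-1}$, so that $\chi(P)V_k\subset V_{k-1}$. Define
$$c_n=\kappa(P^nx^k),\qquad q_n=\sum_{i>n}\chi_ic_{i-1-n},\qquad q(z)=\sum_{n\ge0}q_nz^n.$$

**Lemma A.2** *(i) Let $b_n$ be a sequence in a vector space, and $y_r=\sum_{n=0}^{r-1}c_{r-1-n}b_n$. Then for $r\ge0$,*
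$$\sum_i\chi_iy_{r+i}=\sum_nq_nb_{r+n}.$$
*(ii) If $A_t\equiv\phi$ is non-resonant, the eigenvalues of $P$ on $V_n/V_{n-1}$ are the $\lambda^\beta$ with $|\beta|=n$, and $q(\lambda^\beta)\ne0$ for every $\beta$.*

PROOF. (i) We have $\sum_i\chi_ic_{n+i}=\kappa(P^n\chi(P)x^k)=0$ for $n\ge0$. So on the left hand side the coefficient of $b_n$ is zero for $n<r$, and the coefficient of $b_{r+n}$ is $q_n$.

(ii) On leading terms, $P$ is the substitution $s\mapsto\Phi s$. This gives the eigenvalues and $c_n=\psi_n^k$. Hence
$$q(z)=\chi(z)\sum_{n\ge0}c_nz^{-n-1}=\chi(z)\sum_{|\alpha|=k}\binom k\alpha\frac{d^\alpha}{z-\lambda^\alpha},$$
first for large $z$ and then as rational functions. If $|\beta|\ne k$, then $q(\lambda^\beta)\ne0$ by (a) and (c). If $|\beta|=k$, then $q(\lambda^\beta)=\binom k\beta d^\beta\chi'(\lambda^\beta)\ne0$ by (a). $\Box$

### A.2 Proof of Theorem 3.1

We use a classical fact (Koosis, 1988, Chapter III.G). If $g$ is the Fourier transform of a non-zero finite signed measure of bounded support on $\mathbb R$, then $\int\log|g(\xi)|(1+\xi^2)^{-1}d\xi>-\infty$. Under Assumption 3.1 it follows that, for any such measure including zero,
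$$|g(\xi)|\le C|\hat f(c\xi)|\text{ for all }\xi\text{ and some }c\ne0\quad\Longrightarrow\quad g\equiv0.\tag{3}$$
It also follows that $f$ has unbounded support. So in both classes the law of $X_0$ has a non-zero absolutely continuous part, and by Lemma 2.1 the two series have the same bivariate laws.

**Part (i).** Put $\vartheta=\hat f$ for the class $\mathcal A$, and $\vartheta=1$ for the class $\mathcal K$. Let $P$ be the transition kernel of $S_t$. For every finite measure $\mu$ on $\mathbb R^p$,
$$\widehat{\mu P}(u)=\hat\mu(\Phi'u)\hat f(u_1)+\vartheta(u_1)\hat\nu(u),$$
where $\nu$ is a finite signed measure of bounded support. For $\mathcal K$, $\nu$ is the difference between $\mu P$ and its value in the linear model. For $\mathcal A$, it is the difference between the images of $\mu$ under $s\mapsto(m(s),s_1,\ldots,s_{p-1})$ and under $s\mapsto\Phi s$.

Fix a Borel set $B$, and for $n\ge0$ put
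$$\Delta_n(\cdot)=\Pr(X_0\in B,S_n\in\cdot)-\Pr(X^*_0\in B,S^*_n\in\cdot).$$
By the Markov property there are signed measures $\nu_n$ of bounded support such that
$$\hat\Delta_n(u)=\hat\Delta_{n-1}(\Phi'u)\hat f(u_1)+\vartheta(u_1)\hat\nu_n(u),\qquad n\ge1.\tag{4}$$
We show by induction on $j$ that
$$\hat\Delta_n(\xi w_j)=0\quad\text{for all }n\ge1\text{ and }\xi\in\mathbb R.\tag{5}$$
For $j=0$ this is the equality of the bivariate laws. Suppose (5) holds for $j$, and let $n\ge2$. The first coordinate of $w_j$ is $\psi_j$, so applying (4) twice gives
$$-\vartheta(\psi_j\xi)\hat\nu_n(\xi w_j)=\hat f(\psi_j\xi)\Big[\hat f(\psi_{j+1}\xi)\hat\Delta_{n-2}(\xi w_{j+2})+\vartheta(\psi_{j+1}\xi)\hat\nu_{n-1}(\xi w_{j+1})\Big].$$
Therefore $|\hat\nu_n(\xi w_j)|$ is at most $C|\hat f(\psi_j\xi)|$ in the class $\mathcal K$, and at most $C|\hat f(\psi_{j+1}\xi)|$ in the class $\mathcal A$. By (b) and (3), $\hat\nu_n(\xi w_j)\equiv0$. Now (4) gives $\hat\Delta_{n-1}(\xi w_{j+1})\equiv0$ for $n\ge2$, which completes the induction.

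We have also shown that, for $n\ge2$, the entire function $\hat\nu_n$ vanishes on every line $\mathbb Rw_j$. So does each homogeneous term of its Taylor series. By Lemma A.1, $\nu_n=0$ for $n\ge2$.

Take $B=\mathbb R$. Then every $\Delta_n$ equals the difference $\Delta$ of the two stationary laws of $S_t$. Iterating (4) with $n=2$ gives
$$|\hat\Delta(u)|\le|\hat\Delta((\Phi')^lu)|\to|\hat\Delta(0)|=0\quad\text{as }l\to\infty.$$
The stationary laws therefore agree, and so $\Delta_0=0$ for every $B$.

Now (4) and (5) with $n=1$ show that $\hat\nu_1$ also vanishes on the lines $\mathbb Rw_j$, so $\nu_1=0$. Hence $\Delta_n=0$ for all $n$. The case $n=p$ says that the laws of $(X_0,\ldots,X_p)$ agree, and these determine the two chains.

**Part (ii).** Put $\eta_t=X_t-\phi'S_{t-1}$. In the class $\mathcal A$, $\eta_t-\varepsilon_t$ is bounded. In the class $\mathcal K$, the conditional law of $\eta_t$ given the past agrees with $f$ outside a fixed interval. In that case put $\varepsilon_t=\eta_t$ when $\eta_t$ is outside the interval, and otherwise draw $\varepsilon_t$ independently from $f$ conditioned on the interval.

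In both cases the $\varepsilon_t$ are independent with density $f$, and $X_t=\sum_j\psi_j\eta_{t-j}$ differs from the Gaussian series $\sum_j\psi_j\varepsilon_{t-j}$ by a bounded amount. Thus, for $r\ge0$,
$$\lim_{u\to\infty}u^{-2}\log\Pr(|X_0+X_r|>u)=-\frac1{4\{\gamma(0)+\gamma(r)\}}.$$
So the bivariate laws determine $\gamma$, and hence the order, $\phi$ and $f$. Now apply part (i). $\Box$

### A.3 Proof of Theorem 3.2

The argument uses the Hankel matrices of linear realisation theory (Ho and Kalman, 1966). As in random coefficient regression (Beran and Hall, 1992), $\Lambda$ is recovered one order of moments at a time. Define
$$H_k=\det\big(\mathbb EX_0^kX_{i+j}^k\big)_{0\le i,j<N_k},\qquad R_k=\det\{q(P)|_{V_k}\},\qquad E_k=\det\{(I-P)|_{V_{2k}/V_0}\}.$$
For $\Lambda\in\mathcal P$ the recursion is contracting, so $P^ng\to\mathbb Eg(S_0)$ for every polynomial $g$. Thus $E_k\ne0$.

The stationary moments of $S_0$ of order at most $2k$ solve the linear system $\mathbb E(Pg)(S_0)=\mathbb Eg(S_0)$. By Cramer's rule, they are polynomials in the moments of $\Lambda$ divided by $E_k$. Since $\mathbb EX_0^kX_r^k=\mathbb E(x^kP^rx^k)(S_0)$, the quantity
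$$\Pi_k=E_k^{N_k}H_kR_k$$
is a polynomial in the moments of $\Lambda$ of order at most $2k$.

*The polynomial $\Pi_k$ is non-zero.* Evaluate it at the moments of the model with $A_t\equiv\phi$ non-resonant and $B_t\sim\mathcal N(1,1)$. By Lemma A.2(ii), $E_k$ and $R_k$ are non-zero. The series is Gaussian with positive mean, so all its marginal moments are positive. Its Hermite expansion gives
$$\mathbb EX_0^kX_r^k=\sum_{j=0}^kj!\Big\{\binom kj\mathbb EX_0^{k-j}\Big\}^2\gamma(r)^j.$$
By (1), this is a combination of the $N_k$ distinct geometric sequences $(\lambda^\alpha)^r$, $|\alpha|\le k$, with non-zero coefficients. The Vandermonde factorisation of its Hankel matrix gives $H_k\ne0$.

*Genericity.* The moment vectors of laws on $D$ form a convex set with non-empty interior. So $\Pi_k(\Lambda_1)\ne0$ for some $\Lambda_1$ on $D$. For any $\Lambda$ on $D$, the function $t\mapsto\Pi_k((1-t)\Lambda+t\Lambda_1)$ is a non-zero polynomial. Hence $\{\Pi_k\ne0\}$ is open and dense, and Baire's theorem applies.

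*Identification.* Suppose $\Pi_k(\Lambda)\ne0$ for all $k$, and that $\Lambda^*\in\mathcal P$ has the same $G$. If $X_0$ took at most two values, the Hankel matrices would have rank at most $2^p$, which is impossible. So by Lemma 2.1 the bivariate laws agree.

We prove $m_k=m_k^*$ by induction on $k$. Suppose this holds for all smaller indices, and put $\delta=m_k^*-m_k$. By (2),
$$P^*g=Pg+\kappa(g)\delta,\qquad g\in V_k.\tag{6}$$
Put $\ell(g)=\mathbb EX_0^kg(S_0)$. For $j\le k$ and $r\ge0$,
$$\ell(P^rx^j)=\mathbb EX_0^kX_r^j=\ell^*(P^{*r}x^j).\tag{7}$$
The Hankel matrix defining $H_k$ is the matrix of pairings between the functionals $\ell P^i$ and the vectors $P^jx^k$. Since $H_k\ne0$, we have the following in both models.

- The vectors $P^jx^k$ span $V_k$, and the functionals $\ell P^i$ separate its points.
- The characteristic polynomial of $P$ on $V_k$ gives the unique recurrence of order $N_k$ for the sequence $\mathbb EX_0^kX_r^k$.

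In particular, $P$ and $P^*$ have the same characteristic polynomial on $V_k$, so $\det q(P^*)=R_k\ne0$.

The vectors $P^jx^{k-1}$ span $V_{k-1}$, by $H_{k-1}\neq0$ or trivially when $k=1$. Hence $\chi(P)x^k=u(P)x^{k-1}$ for some polynomial $u$. By (7), every functional $\ell^*P^{*r}$ vanishes on $\chi(P^*)x^k-u(P^*)x^{k-1}$, so this vector is zero. As $P^*=P$ on $V_{k-1}$, we obtain $\chi(P^*)x^k=\chi(P)x^k$.

On the other hand, (6) gives
$$P^{*r}x^k-P^rx^k=\sum_{n=0}^{r-1}c_{r-1-n}P^{*n}\delta.$$
By Lemma A.2(i), $q(P^*)\delta=\chi(P^*)x^k-\chi(P)x^k=0$. Hence $\delta=0$.

Up to multinomial factors, the coefficients of $m_k$ are the moments of $\Lambda$ of order $k$. Thus $\Lambda$ and $\Lambda^*$ have the same moments. Both have compact support, so they are equal. $\Box$

### A.4 Proof of Theorem 3.3

We use standard properties of Wick products $:\!\cdot\!:$ and Wiener chaos (Janson, 1997).

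**Part (i).** Let $h$ be an invisible score of order $p$. Since $\dot C_0(x,x)=\{1-2F(x)\}D_h\{I(X_0\le x)\}$, the functional $D_h$ vanishes on $L^2(X_0)$. It then vanishes on every product $I(X_0\le x)I(X_r\le y)$, and hence on $L^2(X_0,X_r)$.

Suppose $h\ne0$. Given $S_0$, the variable $X_1$ is Gaussian, so polynomials in $X_1$ are dense. Thus there is a smallest $k\ge1$ for which
$$\delta(S_0)=\mathbb E(X_1^kh_1\mid S_0)$$
is not almost surely zero. By minimality, $\delta(S_0)=\mathbb E(\varepsilon_1^kh_1\mid S_0)$, which is square integrable, and
$$\mathbb E\{g(S_1)h_1\mid S_0\}=\kappa(g)\delta(S_0),\qquad g\in V_k.$$
Fix a polynomial $v$, and put $L(g)=D_h\{v(X_0)g(S_0)\}$ and $b_n=\mathbb E\,v(X_0)\delta(S_n)$. Split the sum defining $D_h$ into $t\le0$, $1\le t\le r$ and $t>r$. The last part is zero, and for $g\in V_k$ we obtain
$$D_h\{v(X_0)g(S_r)\}=L(P^rg)+\sum_{t=1}^r\kappa(P^{r-t}g)\,b_{t-1}.\tag{8}$$
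The left hand side is zero when $g=x^j$ with $j\le k$.

For $j<k$ this gives $L(P^rx^j)=0$. The leading term of $P^rx^j$ is $(w_r's)^j$. By Lemma A.1 and duality, these terms span the homogeneous polynomials of degree $j$. Hence $L=0$ on $V_{k-1}$.

Now take $g=x^k$ in (8), replace $r$ by $r+i$, multiply by $\chi_i$ and sum over $i$. The first term gives $L(P^r\chi(P)x^k)=0$. So Lemma A.2(i) yields
$$\mathbb E\,v(X_0)u(S_r)=0\quad\text{for all }r\ge0,\qquad\text{where }u=q(P)\delta.\tag{9}$$
The function $u$ does not depend on $v$. Let $u_n$ be its component in the $n$th chaos of $S_0$, and let $\tilde u_n$ be the leading homogeneous part of $u_n$. Taking $v(X_0)=\,:\!X_0^n\!:$ in (9) gives
$$n!\,\tilde u_n(\gamma(r),\ldots,\gamma(r-p+1))=0\quad\text{for all }r\ge0.$$
By Lemma A.1, every $u_n$ is zero, so $u=0$.

The operator $P$ preserves each chaos, and the $n$th chaos is isomorphic to $V_n/V_{n-1}$. By Lemma A.2(ii), $q(P)$ is invertible on each of them. Hence $\delta=0$, which is a contradiction.

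**Parts (ii) and (iii).** We count dimensions in the $k$th chaos. The scores of order $\bar p$ in this chaos are spanned by the Wick monomials of degree $k$ in $\varepsilon_t,X_{t-1},\ldots,X_{t-\bar p}$ which contain $\varepsilon_t$. Their number is
$$\binom{k-1+\bar p}{\bar p}\sim\frac{k^{\bar p}}{\bar p!}.$$
Such a score is invisible if $D_h(:\!X_0^iX_r^l\!:)=0$ for all $r$ and all $i+l=k$. If $i=0$ or $l=0$, this is a single linear condition.

Otherwise put $\Gamma_t=(\gamma(t),\ldots,\gamma(t-\bar p))$. Then $\mathbb E(h_t:\!X_0^iX_r^l\!:)$ is a bilinear form in $\Gamma_t^{\otimes i}$ and $\Gamma_{t-r}^{\otimes l}$. So, as a function of $r$, $D_h(:\!X_0^iX_r^l\!:)$ is a linear combination of convolutions of entries of $\Gamma_t^{\otimes i}$ with entries of $\Gamma_{-t}^{\otimes l}$.

Let $n_i$ be the dimension of the span of all products of $i$ solutions of the recursion $z_t=\sum_j\phi_jz_{t-j}$ on the non-negative integers. This span is shift invariant and its members decay geometrically. It is therefore annihilated by $\rho_i(\mathsf F)$, where $\mathsf F$ is the forward shift and $\rho_i$ is a polynomial of degree $n_i$ with all zeros inside the unit disc.

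Each entry of $\Gamma_t^{\otimes i}$ is such a product for $t\ge\bar p$, and also, as a function of $-t$, for $t\le0$. Hence $\rho_i(\mathsf F)\rho_i(\mathsf F^{-1})$ maps it to a sequence supported in $|t|\le n_i+\bar p$. Applying the operators for both $i$ and $l$ maps $r\mapsto D_h(:\!X_0^iX_r^l\!:)$ to a sequence supported in $|r|\le n_i+n_l+2\bar p$. These operators are injective on summable sequences. So invisibility follows from
$$O\Big(\sum_{i\le k}(n_i+1)\Big)$$
linear conditions on $h$.

We always have $n_i\le\binom{i+p-1}{p-1}$, so there are $O(k^p)$ conditions. With $\bar p=p+1$, the $k$th chaos therefore contains a non-zero invisible score for all large $k$. This proves (ii).

In case (iii), $n_i$ is the number of distinct values among the monomials of degree $i$ in the roots. Say $\alpha$ is lexicographically larger than $\beta$. By repeatedly replacing $\lambda^\alpha$ by $\lambda^\beta$, each value is attained by a monomial not divisible by $\lambda^\alpha$. There are $O(i^{p-2})$ such monomials. This leaves $O(k^{p-1})$ conditions, and the same conclusion holds with $\bar p=p$. $\Box$

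### A.5 Proof of Corollary 4.1

**Part (i).** By the identification theorems, $C_r\ne C_{0,r}$ for some $r$. These functions are right continuous, so $\iint(C_r-C_{0,r})^2dW\,dW>0$. By the ergodic theorem and bounded convergence, the corresponding term of $\mathcal Q_T$ has a positive limit almost surely.

**Part (ii).** Regard $Y_T=\sqrt T(\widehat C_r-C_{0,r})_{|r|<T}$ as an element of the Hilbert space $\bigoplus_rL^2(\varrho_r\,W\otimes W)$, so that $T\mathcal Q_T=\|Y_T\|^2$.

Under the null, the series is geometrically mixing, and the second and fourth order cumulants of the indicators are uniformly summable. Hence $T\,\mathbb E(\widehat C_r-C_{0,r})^2$ is bounded uniformly in $r,x,y$, and the large lags are uniformly negligible. At a fixed lag, replacing the empirical distribution function by $F$ has a negligible effect.

A bounded, centred, stationary sequence in a separable Hilbert space with summable strong mixing coefficients satisfies the central limit theorem (Merlevède et al., 1997). This gives tightness of $Y_T$. The same holds for a square integrable real sequence with geometrically decaying maximal correlations (Ibragimov, 1975). This gives the finite dimensional limits, jointly with $T^{-1/2}\sum_th_t$.

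Thus $(Y_T,T^{-1/2}\sum_th_t)$ has a centred Gaussian limit $(Y,\zeta)$, with $\mathbb E(Y\zeta)=\dot C$. By Le Cam's third lemma, $Y_T$ converges in law to $Y+\dot C$ under the alternatives. If $h$ is invisible, the limit is unchanged.

Otherwise $\dot C\ne0$ in the Hilbert space, because each $\dot C_r$ is continuous. Diagonalising the covariance of $Y$ gives
$$\|Y+\dot C\|^2=\sum_i(\sigma_i\xi_i+\mu_i)^2,$$
where the $\xi_i$ are independent standard normal, every $\sigma_i>0$, and some $\mu_i\ne0$. Each term is stochastically at least as large as when $\mu_i=0$. For $\mu_i\neq0$ it exceeds every positive level with strictly larger probability. The power therefore exceeds $\alpha$. $\Box$

### A.6 Proof of Theorem 5.1

The idea is to encode $X_{t+1}$ in the sum of remote binary digits of $X_{t-1}$ and $X_t$. Write $[x]_n=2^{-n}\lfloor2^nx\rfloor$. We say that a stationary series has *free digits* if there are stationary non-negative integers $L_t$, and independent fair bits $u_{t,j}$, such that

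- the array $\{u_{t,j}\}$ is independent of $Z=\{(L_t,[X_t]_{L_t})\}_t$;
- for $j>L_t$, the $j$th binary digit of $X_t$ is $u_{t,j}$.

All the constructions below commute with the time shift and use only independent auxiliary noise.

*Step 1: the given chain has free digits.* We split the transition density in the manner of Nummelin (1978). Let $p$ be the order. For $n\ge0$, let $K_n$ be the infimum of $K$ over each dyadic cube of side $2^{-n}$ in $\mathbb R^{p+1}$, and put $K_{-1}=0$. Then $K_n\uparrow K$ almost everywhere.

Take independent uniform variables $U_t$. Let $J_t$ be the first $n$ with
$$U_tK(S_{t-1},X_t)<K_n(S_{t-1},X_t),$$
which is finite almost surely. Given the past, $(X_t,J_t)$ has density $K_n-K_{n-1}$ on $\{J_t=n\}$. Put $L_t=\max(J_t,\ldots,J_{t+p})$.

Given all the $J_t$ and the observations outside $[a,b]$, the density of $(X_a,\ldots,X_b)$ is proportional to
$$\prod_{t=a}^{b+p}(K_{J_t}-K_{J_t-1})(S_{t-1},X_t).$$
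This depends on each $X_t$ only through $[X_t]_{L_t}$. So, given $Z$, the remaining digits are independent and fair. We complete the array $u$ with fresh bits.

*Step 2: one coding step.* Let $\{X_t\}$ have free digits, and let $\eta>0$. Choose $n$, as large as we please, with $\Pr(L_0>n)<\eta$. Put
$$D_t=[X_t]_n,\qquad E_t=\{L_{t-1}\le n,\ L_t\le n\}.$$
Using fresh uniform variables, let $W_t$ be the randomised probability integral transform of $D_{t+1}$ under its conditional law given $E_t,D_{t-1},D_t$. Under this conditioning $W_t$ is uniform, and on $E_t$ the value $D_{t+1}$ is a function of $(D_{t-1},D_t,W_t)$.

Put $c_t=\lfloor2^lW_t\rfloor$. By martingale convergence we can choose $l$ so large that, on $E_t$, $D_{t+1}$ is predicted from $(D_{t-1},D_t,c_t)$ except on an event of probability less than $\eta$.

Read the bits $u_{t,n+1},\ldots,u_{t,n+l}$ as an element $a_t$ of $\mathbb Z/2^l\mathbb Z$, and the next $l$ bits as $b_t$. Let $\mathcal G$ be generated by $Z$, the bits with $j\le n$, and the fresh uniform variables. The $a_t$ and $b_t$ are independent and uniform given $\mathcal G$, while $D_t$, $E_t$ and $c_t$ are $\mathcal G$-measurable. Define $X_t^+$ by replacing $b_t$ with
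$$b_t^+=\begin{cases}a_{t-1}+c_t&\text{on }E_t,\\ b_t&\text{otherwise.}\end{cases}$$

This preserves all bivariate laws, as we now check. The bits with $j>n+2l$ are untouched and independent of everything used.

- Suppose $|s-t|\ge2$, or $s=t-1$ and $E_t$ fails. Given $\mathcal G$, the blocks $a_s,b_s^+,a_t,b_t^+$ are translates of four distinct original blocks. They are therefore independent and uniform, as before.
- Suppose $s=t-1$ and $E_t$ holds. The two observations then consist of $D_{t-1},D_t$, these four blocks and the later bits. Given $\mathcal G$, the triple $(a_{t-1},b_{t-1}^+,a_t)$ is uniform. The difference $b_t^+-a_{t-1}=c_t$ is $\mathcal G$-measurable, and is uniform given $E_t,D_{t-1},D_t$. So the four blocks are again uniform given $E_t,D_{t-1},D_t$.

The first $n$ digits are unchanged, and on $E_t$ the code $c_t$ can be read from $X_{t-1}^+$ and $X_t^+$. So there is a function $H^+$ of the integer parts and first $n+2l$ digits of its arguments such that
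$$\Pr\{[X^+_{t+1}]_n\ne H^+(X_t^+,X_{t-1}^+)\}<3\eta.\tag{10}$$
The new series has free digits with $L_t^+=\max(L_t,n+2l)$, once the bits with $j\le n+2l$ in the array are replaced by fresh ones.

*Step 3: passage to the limit.* Repeat Step 2 with $\eta_i=2^{-i}$, choosing $2^{-n_1}\le\epsilon$ and $n_{i+1}\ge n_i+2l_i$. Stage $i$ does not alter the first $n_i$ digits, so the series converge uniformly to a limit $\{\tilde X_t\}$ satisfying (i) and (iii).

The limit has a continuous marginal, so its binary expansion is almost surely unique. Later stages do not alter the digits which appear in (10). Hence (10) holds for $\tilde X$ at every stage, with functions $H_i$. By the Borel–Cantelli lemma,
$$\tilde X_{t+1}=\lim_iH_i(\tilde X_t,\tilde X_{t-1})\quad\text{almost surely,}$$
which gives (ii).

Finally, $\{\tilde X_t\}$ is a factor of the product of $\{X_t\}$ with an independent and identically distributed sequence. Ergodicity and mixing pass to this product and to its factors. $\Box$
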